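\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\post}{post}

\title{\bf SIERPI\'NSKI CARPETS AND EXPANDING BRANCHED COVERINGS WITHOUT POSTCRITICAL FINITENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
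We determine all rational maps, with no assumption on their critical orbits, that are Thurston equivalent to an expanding branched covering of the sphere. The Julia set of such a map is the sphere or a Sierpi\'nski carpet. Apart from flexible Latt\`es maps, the equivalence class determines the map up to M\"obius conjugacy.
\end{abstract}

\section{Introduction}

One way to study a rational map is to forget the complex structure and to look for a good representative of the resulting branched covering of $S^2$. Among postcritically finite branched coverings, the \emph{expanding Thurston maps} of Bonk and Meyer \cite{BM} are particularly well understood. Gao, Zeng and Zhao \cite{GZZ} proved that a postcritically finite rational map with non-empty Fatou set is Thurston equivalent to such a map exactly when its Julia set is a Sierpi\'nski carpet.

The postcritically finite theory has since gone much further. Bartholdi and Dudko \cite{BD} characterized B\"ottcher expanding maps by the absence of Levy cycles. Dudko, Hlushchanka and Schleicher \cite{DHS} described their maximal expanding quotients and characterized the carpets among their Julia sets. Matte Bon, Nekrashevych and Zheng \cite{MNZ} gave a characterization through iterated monodromy groups. All these results need a finite postcritical set. On the other hand, many carpet Julia sets belong to postcritically infinite maps \cite{QYZ,FY}, and both expansion (Definition \ref{def-exp}) and Thurston equivalence (Definition \ref{def-equiv}) make sense for arbitrary branched coverings. So one may ask:

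\medskip
\emph{Among all rational maps, which ones are Thurston equivalent to an expanding branched covering?}
\medskip

The following theorem settles this. Here $\post(f)$ is the closure of the union of the orbits of the critical values.

\begin{theorem}\label{main}
A rational map $f$ of degree at least two is Thurston equivalent to an expanding branched covering if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(a)] The Julia set $\J_f$ is a Sierpi\'nski carpet or the whole sphere.
\item[\rm(b)] The closure of each Fatou component contains at most one point of $\post(f)$.
\item[\rm(c)] There is $\varepsilon>0$ such that every continuum $K\subset\J_f$ with more than one point satisfies $\diam f^n(K)>\varepsilon$ for some $n\ge0$.
\end{enumerate}
In this case the expanding covering is topologically conjugate to the map obtained from $f$ by collapsing the closure of each Fatou component to a point.
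\end{theorem}

Condition (c) holds for all topological Collet--Eckmann maps \cite{PRS}, in particular for semi-hyperbolic and for postcritically finite maps. For postcritically finite maps (b) follows from (a), see \cite[Section 2.4]{GZZ}. Hence Theorem \ref{main} contains the theorem of \cite{GZZ}.

The main difficulty is the necessity of the conditions. The critical points may be recurrent, so no expanding conformal metric is at hand, and it is not known in advance that $\J_f$ is locally connected. We deduce the necessity from a statement about arbitrary expanding quotients.

\begin{theorem}\label{fibers}
Let $f$ be a rational map of degree at least two and $F$ an expanding branched covering. Let $h:\Ch\to S^2$ be a continuous surjection with connected fibers such that $h\circ f=F\circ h$. If the $F$-orbit of $y$ is infinite, then $h^{-1}(y)$ is a single point. If $y$ is periodic, then $h^{-1}(y)$ is either a repelling periodic point or the filled Julia set of a polynomial-like restriction of an iterate of $f$.
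\end{theorem}

The same method extends the uniqueness part of Thurston's theorem \cite{DH2} to all maps in Theorem \ref{main}.

\begin{theorem}\label{rigid}
Let $f$ satisfy {\rm(a), (b), (c)}, and suppose that $f$ is not a flexible Latt\`es map. Then every rational map Thurston equivalent to $f$ is M\"obius conjugate to $f$.
\end{theorem}

Earlier rigidity theorems for postcritically infinite rational maps rely on a form of weak hyperbolicity, as in \cite{Ha}, or on the puzzles of a particular family, as in \cite{KS,DS}. Theorem \ref{rigid} has only topological hypotheses.

Section \ref{sec-prelim} collects the background and Section \ref{sec-isotopy} contains two lemmas on isotopies. Theorems \ref{fibers}, \ref{main} and \ref{rigid} are proved in Sections \ref{sec-fibers}, \ref{sec-main} and \ref{sec-rigid} respectively. Two remarks are in order.

\medskip
\noindent{\it 1.} None of the three conditions follows from the other two. The map $z^2$ violates only (a). A hyperbolic carpet map with an infinite critical orbit violates only (b). The carpet maps with a Cremer point constructed by Fu and Yang \cite[Theorem A and its proof]{FY} satisfy (a) and (b), and they violate (c) because the maps in Theorem \ref{main} have no indifferent cycles (Proposition \ref{structure}). In particular the statement of \cite{GZZ} becomes false if one merely deletes the words ``postcritically finite''. We do not classify the ways in which (c) can fail.

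\medskip
\noindent{\it 2.} Collapsing Fatou components, and obtaining a semi-conjugacy as a limit of lifts, are taken from \cite{GZZ}. The new step is to build a puzzle for $f$ inside the \emph{topological} model $F$. In a suitable metric, $F$ contracts backwards at all scales, so Rivera-Letelier's construction of nice sets \cite{Ri} applies to $F$, although its hypotheses are not available for $f$. Orbits with bounded return times are then handled by the theorems of Kozlovski--van Strien and Qiu--Yin. The form of Theorem \ref{fibers} is that of the rigidity principle of Drach and Schleicher for Newton maps \cite{DS}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations}
Branched coverings of $S^2$ preserve orientation and have degree at least two. The letter $f$ always denotes a rational map of degree $d\geq2$, with critical set $\crit(f)$, and $P=\post(f)$. A \emph{pullback of depth $n$} of a connected set $A$ under a map $F$ is a component of $F^{-n}(A)$. A point is \emph{preperiodic} if its orbit is finite. Diameters in $\Ch$ are spherical unless stated otherwise.

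\subsection{Expanding branched coverings}

\begin{definition}\label{def-exp}
A branched covering $F:S^2\to S^2$ is \emph{expanding} if $S^2$ has a finite cover $\U_0$ by connected open sets with the following property. If $\U_n$ denotes the family of pullbacks of depth $n$ of members of $\U_0$, then the largest diameter of a member of $\U_n$ tends to $0$.
\end{definition}

This is the expansion axiom of Ha\"issinsky and Pilgrim \cite{HP}. For Thurston maps it agrees with the definition by tiles used in \cite{GZZ}, see \cite[Section 6.1]{BM}. Metrics like the following one go back to \cite{HP,BM,DPTUZ}. We include a proof because we need the estimate at all scales.

\begin{lemma}\label{metric}
Let $F$ be expanding. There are a metric $\rho$ inducing the topology of $S^2$ and constants $C\geq1$, $\theta\in(0,1)$, $r_0>0$ such that, with respect to $\rho$:
\begin{enumerate}
\item[\rm(1)] every set of diameter $s\in(0,r_0]$ lies in a simply connected domain of diameter at most $Cs$;
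\item[\rm(2)] if $A$ is connected and $\diam F^n(A)\le r_0$, then $\diam A\le C\theta^n\diam F^n(A)$;
\item[\rm(3)] all pullbacks of a simply connected domain of diameter at most $r_0$ are simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the spherical metric. The pullbacks of a small connected set are uniformly small. For large depths this follows from expansion, and for each of the remaining depths from the finiteness of the fibers of $F^n$. So each of these pullbacks contains at most one critical value of $F$, and by induction all pullbacks of a small simply connected domain are simply connected. This gives (3) once $r_0$ is small. After refining $\U_0$, we may assume that all members of all $\U_n$ are simply connected.

Choose $N$ so that, for $m\ge N$, the members of $\U_m$ have diameter less than one third of a Lebesgue number of $\U_0$. Applying $F^n$, we obtain:

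\smallskip
$(*)$ if $m\ge n+N$, and any two points of a connected set are joined by a chain of at most three members of $\U_m$, then this set lies in a member of $\U_n$.
\smallskip

Let $E_0=S^2\times S^2$, and for $j\ge1$ let $E_j$ be the set of pairs contained in a common member of $\U_{jN}$. By $(*)$ we have $E_{j+1}\circ E_{j+1}\circ E_{j+1}\subset E_j$. Frink's lemma \cite[Lemma 6.12]{Ke} gives a pseudometric $\rho$ with $E_j\subset\{\rho<2^{-j}\}\subset E_{j-1}$ for $j\ge1$. The $E_j$ form a basis of neighborhoods of the diagonal, so $\rho$ is a metric inducing the topology.

Take $r_0<2^{-4}$. Let $B$ have $\rho$-diameter $s\le r_0$, with $2^{-j-3}\le s<2^{-j-2}$ and $j\ge2$. Then $B$ lies in the union of the members of $\U_{(j+1)N}$ that contain a given point of $B$. By $(*)$ it lies in a member of $\U_{jN}$, whose diameter is at most $2^{-j}\le8s$. This proves (1). If $A$ is connected and $F^n(A)=B$, then $A$ lies in a member of $\U_{jN+n}$, hence in a member of $\U_{iN}$ with $i=j-1+\lfloor n/N\rfloor$. Thus $\diam A\le2^{-i}\le32\cdot2^{-n/N}s$. If $F^n(A)$ is a point, so is $A$. This proves (2).
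\end{proof}

From now on, diameters and balls $B(x,r)$ in the domain of an expanding map refer to $\rho$.

\begin{lemma}\label{periodic}
Let $F$ be expanding and let $q$ satisfy $4C^2\theta^q\le1$.
\begin{enumerate}
\item[\rm(1)] Each fixed point $p$ of $F^q$ has a simply connected neighborhood $W$, of diameter at most $r_0$, whose pullback $W_1\ni p$ of depth $q$ satisfies $\ol{W_1}\subset W$ and contains no full $F^q$-orbit other than $\{p\}$.
\item[\rm(2)] The map $F^q$ has finitely many fixed points. If all accumulation points of the $F$-orbit of $y$ are among them, then $y$ is preperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $s$, take a simply connected domain $W\supset B(p,s)$ with $\diam W\le2Cs$. Let $W_k\ni p$ be its pullback of depth $kq$. Then $\diam W_1\le s/2$, so $\ol{W_1}\subset W$, and $p$ is the only $F^q$-preimage of $p$ in $W_1$. Every component of $F^{-q}(W_k)$ contains a preimage of $p$, so $F^{-q}(W_k)\cap W_1=W_{k+1}$. An orbit that stays in $W_1$ therefore lies in $\bigcap_kW_k=\{p\}$. This proves (1), and shows that fixed points of $F^q$ are isolated. For $y$ as in (2) we have $\rho(F^{(n+1)q}(y),F^{nq}(y))\to0$. So $F^{nq}(y)$ converges to one of the finitely many fixed points, and by (1) it is eventually constant.
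\end{proof}

\subsection{Generalized polynomial-like maps}
A \emph{generalized polynomial-like map} is a holomorphic map $R:U\to V$, where $V\subset\C$ is a Jordan domain, $U\Subset V$ is a finite union of Jordan domains with disjoint closures, and $R$ maps each of them properly onto $V$. Its filled Julia set is $K(R)=\bigcap_nR^{-n}(V)$. We use three known results.

\begin{theorem}\label{box}
Let $R:U\to V$ be a generalized polynomial-like map.
\begin{enumerate}
\item[\rm(1)] Each component of $K(R)$ with more than one point is eventually mapped to a periodic component containing a critical point.
\item[\rm(2)] Let $K(R)$ be totally disconnected, let $R':U'\to V'$ be another such map, and let all the domains have smooth boundary. Suppose that a topological conjugacy $H:\ol V\to\ol{V'}$ between $R$ and $R'$ is an orientation-preserving diffeomorphism on $\ol V\sm U$. Then there is a quasiconformal conjugacy that agrees with $H$ on $V\sm U$.
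\item[\rm(3)] If $K(R)$ is totally disconnected, then it carries no measurable invariant line field.
\end{enumerate}
\end{theorem}

Part (1) is the solution of the Branner--Hubbard conjecture \cite{KS,QY}; see \cite[Theorem C]{DS} for this setting. Part (2) is a special case of the rigidity theorem for box mappings of \cite{KS}, in the form of \cite[Theorem 6.1]{CDKS}. Indeed, our maps are non-renormalizable and dynamically natural, and conjugate maps are combinatorially equivalent. Part (3) is \cite[Theorem 1]{YZ} combined with straightening \cite[Lemma 7.1]{LM}. The following consequence is derived in the appendix.

\begin{lemma}\label{cantor}
Let $H$ be an orientation-preserving topological conjugacy between generalized polynomial-like maps $R$ and $R'$, with $K(R)$ totally disconnected. Then $H$ coincides on $K(R)$ with a quasiconformal map $\Phi$, defined near $K(R)$, such that $\bar\partial\Phi=0$ almost everywhere on $K(R)$.
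\end{lemma}

We also need the usual distortion bound for maps of bounded degree.

\begin{lemma}\label{distortion}
Let $B\Subset B^+$ be domains, with $B^+$ simply connected and hyperbolic. Let $O\subset B$ be open and non-empty, and let $D\ge1$. There is $M$ with the following property. If $G:A^+\to B^+$ is a proper holomorphic map of degree at most $D$ on a simply connected domain $A^+\subset\C$, and $A$ is a component of $G^{-1}(B)$, then in the Euclidean metric
\[
\diam A\le M\dist(a,\partial A^+)\quad(a\in A),\qquad(\diam A)^2\le M\area\big(A\cap G^{-1}(O)\big).
\]
\end{lemma}

\begin{proof}
The hyperbolic diameter of $A$ in $A^+$ is bounded in terms of $B$, $B^+$ and $D$, by \cite[Lemma 2.2]{CJY}. Koebe's theorem gives the first inequality, and shows that the hyperbolic density of $A^+$ on $A$ is comparable to $1/\dist(a,\partial A^+)$. Since $G$ does not increase hyperbolic area and $G(A)=B$, the second inequality follows.
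\end{proof}

\subsection{Carpets and the conditions (b) and (c)}
By Whyburn's theorem \cite{Wh}, a compact subset of $\Ch$ is a carpet exactly when it has empty interior and its complementary components are Jordan domains with disjoint closures and diameters tending to $0$.

\begin{lemma}\label{centers}
Suppose that $f$ satisfies {\rm(b)}. Then every periodic Fatou component is superattracting. Every Fatou component $\Omega$ is simply connected and contains exactly one point, its \emph{center}, that lands on a superattracting cycle. In suitable Riemann coordinates based at the centers, $f^n:\Omega\to f^n(\Omega)$ is a power map. The set $P\cap\ol\Omega$ contains at most the center, and $P\sm\J_f$ is finite.
\end{lemma}

\begin{proof}
A cycle of parabolic basins, Siegel disks or Herman rings has infinitely many points of $P$ in its closure. So a periodic component $\Omega$ contains an attracting point $a$, and $P\cap\ol\Omega=\{a\}$. The return map of $\Omega$ has a critical point, and $a$ is its only critical value. Hence it is conformally conjugate to $w\mapsto w^k$ on the unit disk, with $k\ge2$. Every other component is a covering of a periodic one, branched at most over $a$. The remaining claims follow, since $f(P)\subset P$ and centers are preperiodic.
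\end{proof}

Under (b), a \emph{Julia neighborhood} is a set $X=\Ch\sm\Delta$, where $\Delta$ is a union of open disks about the superattracting periodic points with $\ol\Delta\cap\J_f=\emptyset$ and $f(\Delta)\subset\Delta$. The disks can be chosen arbitrarily small. We have $f^{-1}(X)\subset X$ and $\bigcap_nf^{-n}(X)=\J_f$. Condition (c) is continuum-wise expansivity in the sense of Kato \cite{Ka}, and the next argument is familiar in that theory.

\begin{lemma}\label{shrink}
Suppose that $f$ satisfies {\rm(b)} and {\rm(c)}, and let $X$ be a Julia neighborhood. There are $\delta>0$ and $\varepsilon_n\to0$ such that every path $\gamma$ with $f^n(\gamma)\subset X$ and $\diam f^n(\gamma)\le\delta$ satisfies $\diam\gamma\le\varepsilon_n$.
\end{lemma}

\begin{proof}
For each $\eta>0$ there is $N(\eta)$ with the following property: a continuum whose iterates of order $0,\dots,N(\eta)$ lie in $X$ and have diameter at most $\varepsilon$ has diameter less than $\eta$. Otherwise a Hausdorff limit would contradict (c). Choose $\delta$ so that, for $0\le j\le N(\varepsilon)$, connected sets whose $f^j$-image has diameter at most $\delta$ have diameter less than $\varepsilon$.

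Let $\gamma$ be as in the statement. Suppose that $\max_{j\le n}\diam f^j(\gamma)\ge\varepsilon$. After passing to a subpath, the maximum equals $\varepsilon$; say it is attained at $j$. The choice of $\delta$ gives $n-j>N(\varepsilon)$. But then $\diam f^j(\gamma)<\varepsilon$, a contradiction. So the maximum is less than $\varepsilon$, and $\diam\gamma<\eta$ as soon as $n\ge N(\eta)$.
\end{proof}

\section{Isotopy, pseudo-isotopy and Thurston equivalence}\label{sec-isotopy}

\begin{definition}\label{def-equiv}
Branched coverings $f$ and $F$ are \emph{Thurston equivalent} if there are orientation-preserving homeomorphisms $\phi,\psi$ that are isotopic rel.\ $\post(f)$ and satisfy $\phi\circ f=F\circ\psi$.
\end{definition}

In this situation $\phi(\post(f))=\post(F)$, so this is an equivalence relation. A map is \emph{monotone} if its fibers are connected. Under a monotone surjection between spheres, the preimage of a connected set is connected. Hence the preimage of a simply connected domain is a simply connected domain.

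\begin{lemma}\label{lift}
Let $f$ be Thurston equivalent to $F$. There is a continuous family of homeomorphisms $h_t$, $t\ge0$, with $h_0=\phi$, $h_1=\psi$ and $h_t\circ f=F\circ h_{t+1}$, such that $h_t=h_n$ on $f^{-n}(P)$ for $t\ge n$. If $F$ is expanding, then any such family converges uniformly to a monotone surjection $h$ with $h\circ f=F\circ h$. The map $h$ sends $\bigcup_nf^{-n}(P)$ bijectively onto $\bigcup_nF^{-n}(\post(F))$, and preserves local degrees on this set.
\end{lemma}

\begin{proof}
For $0\le t\le1$ let $h_t$ be the given isotopy. It is stationary on the finite set of critical values, so it can be lifted repeatedly, as in \cite[Section 11.1]{BM}. For $z\in f^{-n}(P)$ and $t\geq n$, the point $h_t(z)$ moves continuously in the finite set $F^{-n}(\phi(f^n(z)))$, so it does not move.

Let $F$ be expanding. There is $m$ such that each track $t\mapsto h_t(z)$, $0\le t\le1$, consists of $m$ subpaths of diameter at most $r_0$. By Lemma \ref{metric}(2), the tracks over $[n,n+1]$ have diameter at most $mC\theta^nr_0$. So $h_t$ converges uniformly. A uniform limit of homeomorphisms of the sphere is a monotone surjection. The last claim holds because $h=h_n$ on $f^{-n}(P)$ and $h_0\circ f^n=F^n\circ h_n$.
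\end{proof}

Now let $D_1,D_2,\dots\subset\Ch$ be pairwise disjoint closed Jordan domains with diameters tending to $0$. By Moore's theorem \cite{Mo}, collapsing each $D_i$ to a point gives a monotone surjection $\pi:\Ch\to S^2$. The next lemma realizes $\pi$ by a pseudo-isotopy relative to a compact set, which may be infinite.

\begin{lemma}\label{pseudo}
Let $P'\subset\Ch$ be a compact set that meets only finitely many $D_i$, each in a single interior point. There is a continuous family of maps $\phi_t:\Ch\to S^2$, $0\le t\le1$, such that $\phi_1=\pi$, each $\phi_t$ with $t<1$ is a homeomorphism, and $\phi_t=\pi$ on $P'$ for all $t$.
\end{lemma}

\begin{proof}
The set $E=\pi(\bigcup D_i)$ is countable. Identify $S^2$ with $\C\cup\{\infty\}$ so that $\infty\notin E$ and no point of $E$ has a dyadic rational coordinate. The set $Q=\pi(P'\sm\bigcup D_i)\cup\{\infty\}$ is compact and disjoint from $E$. Write $S^2\sm Q$ as a locally finite union of closed dyadic squares with disjoint interiors, whose spherical diameters tend to $0$ as they approach $Q$. We may assume that each square contains at most one point of the finite set $\pi(P')\cap E$. Cutting each square into $4^n$ equal parts gives the squares of generation $n$.

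For each such square $S$, the map $\pi$ is injective over $\partial S$. So $\pi^{-1}(\partial S)$ is a Jordan curve, and by monotonicity $\pi^{-1}(S)$ is a closed Jordan domain. Choose a homeomorphism $\pi^{-1}(S)\to S$ that equals $\pi$ on the boundary and at the point of $P'$ in $\pi^{-1}(S)$, if there is one. The maps for generation $n$, together with $\pi$ on $\pi^{-1}(Q)$, form a homeomorphism $g_n:\Ch\to S^2$. It is continuous over $Q$ because the squares shrink there.

The map $g_{n+1}\circ g_n^{-1}$ preserves each square of generation $n$, and fixes its boundary and its marked point. We apply the Alexander trick in each square, coning at the marked point if there is one. This gives an isotopy rel.\ $P'$ from $g_n$ to $g_{n+1}$, whose distance from $\pi$ is at most the largest diameter of a square of generation $n$. Concatenating these isotopies yields $\phi_t$.
\end{proof}

\section{The fibers of an expanding quotient}\label{sec-fibers}

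In this section $f$, $F$, $h$ are as in Theorem \ref{fibers}. We write $\wt A=h^{-1}(A)$ and $\wt y=h^{-1}(y)$. Since $h$ is monotone, the pullbacks of $\wt A$ under $f$ are the sets $\wt W$, where $W$ is a pullback of $A$ under $F$. In particular $f$ maps each fiber onto a fiber.

Every fiber meets $\J_f$. Indeed, $h(\J_f)$ is closed and backward invariant. Given $y$, join $F^n(y)$ to $h(\J_f)$ by a path made of a bounded number of pieces of diameter at most $r_0$, and lift it starting at $y$. By Lemma \ref{metric}(2), the distance from $y$ to $h(\J_f)$ is $O(\theta^n)$, hence zero.

\subsection{Nice pairs}
Put $\eta=1/(32C^2)$ and fix $N_0$ with $4C\theta^{N_0}\le\eta$. Choose $q$ as in Lemma \ref{periodic} so that the finite set $\Sigma$ of fixed points of $F^q$ contains all fixed points of $F$, all points of period less than $N_0$, and all cycles that meet $h(\crit(f))$.

A \emph{nice pair} $(V,V^+)$ consists of simply connected domains with $\ol V\subset V^+\subset S^2\sm\Sigma$ and $\diam V^+\le r_0$, such that
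\begin{enumerate}
\item[(N1)] $F^n(\partial V)\cap V^+=\emptyset$ for all $n\ge1$;
\item[(N2)] the orbit of each point of $h(\crit(f))$ either enters $V$ or avoids $V^+$.
\end{enumerate}

\begin{lemma}\label{nice}
Every $x\in S^2\sm\Sigma$ lies in $V$ for some nice pair $(V,V^+)$.
\end{lemma}

\begin{proof}
Take $r\le r_0/4$ so small that $B=B(x,r)$ has the following properties. It avoids $\Sigma$. It avoids the orbit of each point of $h(\crit(f))$ whose orbit closure does not contain $x$. Finally, $F^k(B)\cap B(x,2r)=\emptyset$ for $1\le k<N_0$. By Lemma \ref{metric}(1) there are simply connected domains $V'$ and $V^+$ with
\[
B(x,2\eta r)\subset V'\subset\ol{V'}\subset B(x,r/(4C))\subset V^+\subset B.
\]

Let $O_n=\bigcup_{k=0}^nF^{-k}(B)$. We prove two claims by induction on $n$.
\begin{enumerate}
\item[$(\mathrm i_n)$] Every connected subset of $O_n$ that meets $B$ lies in $B(x,2r)$.
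\item[$(\mathrm{ii}_n)$] Every component of $F^{-1}(O_n)$ that meets $B$ has diameter at most $\eta r$.
\end{enumerate}
Claim $(\mathrm i_0)$ is trivial. Assume $(\mathrm i_n)$, and let $A$ be a component as in $(\mathrm{ii}_n)$. Let $k\ge1$ be minimal with $F^k(A)\cap B\ne\emptyset$. Then $F^k(A)\subset O_{n+1-k}\subset O_n$, so $F^k(A)\subset B(x,2r)$. Since $A$ meets $B$, this forces $k\ge N_0$. By Lemma \ref{metric}(2), $\diam A\le4C\theta^{N_0}r\le\eta r$. This proves $(\mathrm{ii}_n)$. Claim $(\mathrm i_{n+1})$ follows because $O_{n+1}=B\cup F^{-1}(O_n)$.

Thus every component of $O=\bigcup_{k\ge1}F^{-k}(B)$ that meets $B$ has diameter at most $\eta r$. The component $V''$ of $B(x,\eta r)\cup O$ containing $x$ therefore lies in $B(x,2\eta r)\subset V'$, and $\partial V''\cap O=\emptyset$. Let $V$ be the union of $V''$ and those of its complementary components that lie in $V'$. Then $V$ is a simply connected domain in $V'$ with $\partial V\subset\partial V''$. This gives (N1), and (N2) holds by the choice of $r$.
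\end{proof}

\subsection{Long and short returns}
Fix a nice pair. By (N1), a pullback of $V^+$ of positive depth is either contained in $V$ or disjoint from $V$. It follows that if two different pullbacks of $V$ intersect, then the deeper one is contained in the other. By Lemma \ref{metric}(3), all these pullbacks are simply connected.

Suppose that a point of $V$ first returns to $V$ at time $k\ge1$. The pullback $U$ of $V$ of depth $k$ that contains this point is called a \emph{return domain}. The pullback $U^+\supset U$ of $V^+$ of depth $k$ satisfies
\begin{equation}\label{return}
\ol U\subset U^+\subset V,\qquad F^j(U^+)\cap V=\emptyset\quad(0<j<k).
\end{equation}
In particular, distinct return domains are disjoint. We call the differences between consecutive times at which an orbit visits $V$ its \emph{gaps}.

\begin{lemma}\label{long}
There is $D_V$ with the following property. Suppose that the orbit of $y$ visits $V$ infinitely often, with unbounded gaps. Then there are infinitely many $n$ such that $F^n(y)\in V$ and $f^n$ has degree at most $D_V$ on the pullback of $\wt{V^+}$ of depth $n$ containing $\wt y$.
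\end{lemma}

\begin{proof}
\emph{First entries.} Let $L$ be a pullback of $V$, and suppose that the orbit of a point $y'$ first enters $L$ at time $m$. Let $W_j\ni F^j(y')$ be the pullback of $L$ of depth $m-j$. If $W_i\cap W_j\ne\emptyset$ with $i<j$, then $W_i\subset W_j$. This gives $F^{i+m-j}(y')\in L$, which is impossible. So the $W_j$ are disjoint, and at most $2d-2$ of the sets $\wt{W_j}$ contain a critical point. Hence $f^m:\wt{W_0}\to\wt L$ has degree at most $D_0=d^{2d-2}$.

\emph{Return domains.} Let $T$ bound the first entry times to $V$ of those points of $h(\crit(f))$ whose orbits enter $V$. Let $U$ be a return domain with return time $l$. Suppose that $F^j(U^+)$ contains a point $a\in h(\crit(f))$, where $0<j<l$. Then $F^{l-j}(a)\in V^+$, so the orbit of $a$ enters $V$ by (N2). By \eqref{return} it does not do so before time $l-j$. So $l-j\le T$. Hence $f^l:\wt{U^+}\to\wt{V^+}$ has degree at most $d^{T+1}$.

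Now let $k\ge1$. Since the gaps are unbounded, some point on the orbit of $y$ first enters $V$ at time exactly $k$. Let $L$ be the pullback of $V$ of depth $k$ containing that point. Then $f^k:\wt L\to\wt V$ has degree at most $D_0$. Let $m$ be the first entry time of $y$ to $L$. The point $F^{m+k}(y)$ lies in a return domain $U$, with return time $l$. Since $U^+\subset V$, the integer $n=m+k+l$ has the required property with $D_V=D_0^2\,d^{T+1}$. As $n\geq k$ and $k$ is arbitrary, the lemma follows.
\end{proof}

For $t\ge1$, let $K_{V,t}$ be the set of points of $\wt V$ whose orbits visit $\wt V$ infinitely often, with all gaps at most $t$.

\begin{lemma}\label{short}
If $K_{V,t}$ is not empty, then it is the filled Julia set of a generalized polynomial-like map whose branches are iterates of $f$. It is totally disconnected, and each of its points is a fiber of $h$.
\end{lemma}

\begin{proof}
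There are finitely many return domains $U_1,\dots,U_s$ with return time at most $t$. Let $R:\bigcup\wt{U_i}\to\wt V$ be the first return map. By \eqref{return}, $\wt{U_i}\Subset\wt V$. Choose a smooth Jordan domain compactly contained in $\wt V$ that contains the closures of all $\wt{U_i}$ and all critical values of $R$. The restriction of $R$ over this domain is generalized polynomial-like, and its filled Julia set is $K_{V,t}$.

This set is a union of fibers. Each of its components lies in pullbacks of $\wt V$ of arbitrarily large depth, so it is a single fiber by Lemma \ref{metric}(2). Suppose that some component is not a point. By Theorem \ref{box}(1), some cycle of $F$ meets both $V$ and $h(\crit(f))$. This contradicts $V\cap\Sigma=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
Let $y$ be periodic. Apply Lemma \ref{periodic}(1) with a large multiple $q'$ of the period. Then $f^{q'}:\wt{W_1}\to\wt W$ is a proper map between simply connected domains with $\wt{W_1}\Subset\wt W$. Its non-escaping set is $\wt y$. If its degree is one, then $\wt y$ is a repelling periodic point by the Schwarz lemma. Otherwise, after a slight restriction, it is polynomial-like.

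Let the orbit of $y$ be infinite. By Lemma \ref{periodic}(2) it accumulates outside $\Sigma$. By Lemma \ref{nice} it visits $V$ infinitely often, for some nice pair $(V,V^+)$. If the gaps are bounded, then an iterate of $\wt y$ is a point by Lemma \ref{short}, and so is $\wt y$.

If the gaps are unbounded, choose coordinates with $\infty\notin\wt y$, and take $a\in\partial\wt y$. For $n$ as in Lemma \ref{long}, let $A_n^+\supset\wt y$ be the pullback of $\wt{V^+}$ of depth $n$. The sets $h(A_n^+)$ shrink to $y$. So $A_n^+\subset\C$ for large $n$, and $\dist(a,\partial A_n^+)\to0$. Lemma \ref{distortion} gives $\diam\wt y\le M\dist(a,\partial A_n^+)$. Hence $\wt y$ is a point.
\end{proof}

\section{The characterization}\label{sec-main}

\subsection{Outline}
For the necessity, Lemma \ref{lift} provides a semi-conjugacy $h$ that is injective on all preimages of $P$. This forces each polynomial-like map in Theorem \ref{fibers} to be hybrid equivalent to a power map, and the three conditions follow.

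For the sufficiency, we collapse the Fatou components and show with Lemma \ref{shrink} that the quotient map $F$ is expanding. We then lift the pseudo-isotopy $\phi_t$ of Lemma \ref{pseudo} to a second pseudo-isotopy $\psi_t$. Both end at the collapsing map, so $\psi_t\circ\phi_t^{-1}$ tends to the identity. This yields an isotopy directly, and replaces the passage from homotopy to isotopy in \cite{GZZ}.

\subsection{The fibers under a Thurston equivalence}

\begin{proposition}\label{structure}
Let $f$ be Thurston equivalent to an expanding map $F$, and let $h$ be given by Lemma \ref{lift}. The fibers of $h$ with more than one point are exactly the closures of the Fatou components. They are closed Jordan domains, and they lie over exactly those points that land on a cycle of $F$ containing a critical point. The periodic Fatou components are superattracting quasidisks, and all periodic points in $\J_f$ are repelling.
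\end{proposition}

\begin{proof}
Each fiber contains at most one point of $\bigcup_nf^{-n}(P)$. Let $K$ be a periodic fiber with more than one point. By Theorem \ref{fibers}, it is the filled Julia set of a polynomial-like restriction of some $f^q$. Since $K$ is connected, it contains all critical points of this restriction and their images. All these points lie in $\bigcup_nf^{-n}(P)$. So there is only one critical point $a$, and it is fixed. By the straightening theorem \cite{DH1}, the restriction is hybrid equivalent to $w\mapsto w^k$. Thus $K$ is a closed quasidisk, its interior is the immediate basin of $a$, and $K\cap P=\{a\}$.

Any fiber that is mapped onto $K$ by some $f^n$ is a covering of $K$ branched at most over $a$. So it is a closed Jordan domain whose interior is a Fatou component. By Theorem \ref{fibers}, all remaining fibers are points. They lie in $\J_f$, because every fiber meets $\J_f$, and the periodic ones are repelling. Finally, by Lemma \ref{lift}, the points $h(a)$ are exactly the points on the cycles of $F$ that contain a critical point.
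\end{proof}

\subsection{The collapsed map}
Let $f$ satisfy (a), (b), (c) and have non-empty Fatou set. Let $\pi:\Ch\to S^2$ collapse the closure of each Fatou component to a point. The map $f$ sends each fiber of $\pi$ onto a fiber, so there is a continuous map $F$ with $F\circ\pi=\pi\circ f$. It is finite-to-one. It is open, because $\pi^{-1}(F(O))=f(\pi^{-1}(O))$ for every set $O$. So $F$ is a branched covering, by Sto\"ilow's theorem; see also \cite[Chapter 13]{BM}. Counting preimages shows that $F$ has degree $d$, and that its critical values are the $\pi$-images of those of $f$.

\begin{proposition}\label{quot-exp}
The map $F$ is expanding.
\end{proposition}

\begin{proof}
It suffices to find, for each $y\in S^2$, a connected open neighborhood $B$ whose pullbacks of depth $n$ shrink uniformly as $n\to\infty$. Take $X$, $\delta$, $\varepsilon_n$ from Lemma \ref{shrink}. Decrease $\delta$ so that $X$ contains the $\delta$-neighborhood of $\J_f$. If $W$ is a pullback of $B$, then $\pi^{-1}(W)$ is a pullback of $\pi^{-1}(B)$.

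Suppose that $\pi^{-1}(y)$ is a point $z\in\J_f$. Choose $B$ so that $\pi^{-1}(B)$ lies in the disk of radius $\delta/2$ about $z$. Then $\diam\pi^{-1}(W)\le\varepsilon_n$, and we are done by the uniform continuity of $\pi$.

Suppose that $\pi^{-1}(y)=\ol\Omega$. By Lemma \ref{centers}, there is a Jordan domain $G\supset\ol\Omega$ that contains no point of $P$ except possibly the center of $\Omega$. Take $r<\delta$ such that the $r$-neighborhood of $\ol\Omega$ lies in $G$, and choose $B$ with $\pi^{-1}(B)$ inside this neighborhood. Let $G'\supset\pi^{-1}(W)$ be the pullback of $G$ of depth $n$. The map $f^n:G'\to G$ is branched at most over the center. So $G'\cap f^{-n}(\ol\Omega)$ is the closure of a single Fatou component $\Omega'$.

For $z\in\pi^{-1}(W)\sm\ol{\Omega'}$, a shortest segment from $f^n(z)$ to $\partial\Omega$ lies in $G\cap X$ and has length less than $\delta$. Its lift from $z$ ends on $\partial\Omega'$ and has diameter at most $\varepsilon_n$. So $\pi^{-1}(W)$ lies within $\varepsilon_n$ of $\ol{\Omega'}$. Since $\pi(\ol{\Omega'})$ is a point, the uniform continuity of $\pi$ again finishes the proof.
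\end{proof}

\begin{proposition}\label{quot-equiv}
The maps $f$ and $F$ are Thurston equivalent.
\end{proposition}

\begin{proof}
By Lemma \ref{centers}, we may apply Lemma \ref{pseudo} to $P$. Let $\phi_t$ be the resulting family, and orient $S^2$ by $\phi_0$. Let $S$ be the set of critical values of $f$, and put
\[
Y=S^2\sm\pi(S),\qquad A'=\Ch\sm f^{-1}(S),\qquad A=\pi^{-1}(F^{-1}(Y)).
\]
The set $A$ is obtained from $A'$ by enlarging some of the punctures to closed Jordan domains. So the inclusion $A\subset A'$ is a homotopy equivalence.

The map $(z,t)\mapsto\phi_t(f(z))$ sends both $A\times[0,1]$ and $A'\times[0,1)$ into $Y$. On $A\times\{1\}$ it has the lift $\pi$ through the covering $F:F^{-1}(Y)\to Y$. This lift extends to $A\times[0,1]$ by homotopy lifting, and then to $A'\times[0,1)$ by the lifting criterion. Call it $\psi_t(z)$. For $t<1$, the map $\psi_t:A'\to F^{-1}(Y)$ is a morphism between two connected $d$-sheeted coverings of $Y$. Hence it is a homeomorphism.

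Each point $(z_0,t_0)\in\Ch\times[0,1]$ has arbitrarily small neighborhoods whose intersection with $A'\times[0,1)$ is connected. The map $\psi$ sends this intersection into a single $F$-pullback of a small disk about $\phi_{t_0}(f(z_0))$. So $\psi$ extends continuously to $\Ch\times[0,1]$. The extension satisfies $F\circ\psi_t=\phi_t\circ f$, and $\psi_t$ is a homeomorphism for $t<1$. On each fiber of $\pi$ outside $A$, the map $\psi_1$ takes finitely many values, so it is constant. By continuity, $\psi_1=\pi$ everywhere. For $z\in P$, the path $\psi_t(z)$ lies in the finite set $F^{-1}(\pi(f(z)))$. So $\psi_t=\pi$ on $P$ for all $t$.

Put $\chi_t=\psi_t\circ\phi_t^{-1}$ for $t<1$, and $\chi_1=\mathrm{id}$. Both $\phi_t$ and $\psi_t$ converge uniformly to $\pi$, so $\chi_t\to\mathrm{id}$ uniformly. Thus $\chi_t$ is an isotopy of $S^2$ rel.\ $\pi(P)$. Then $\chi_t\circ\phi_0$ is an isotopy rel.\ $P$ from $\psi_0$ to $\phi_0$, and $\phi_0\circ f=F\circ\psi_0$.
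\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (a), (b), (c) hold. If $\J_f=\Ch$, then $f$ itself is expanding by Lemma \ref{shrink}. Otherwise apply Propositions \ref{quot-exp} and \ref{quot-equiv}.

Conversely, let $f$ be Thurston equivalent to an expanding map $F$, and let $h$ be given by Lemma \ref{lift}. Proposition \ref{structure} gives the last assertion of the theorem. It also gives (b), because $h$ is injective on $P$.

To prove (c), choose $\varepsilon$ so that $h$ maps sets of diameter at most $\varepsilon$ to sets of diameter at most $r_0$. We also take $\varepsilon$ smaller than the diameter of the boundary of each of the finitely many periodic Fatou components. Let $K\subset\J_f$ be a continuum all of whose iterates have diameter at most $\varepsilon$. By Lemma \ref{metric}(2), $h(K)$ is a point. If $K$ is not a point, then it contains an arc of the boundary of a Fatou component. The return map on a periodic boundary is conjugate to $w\mapsto w^k$ on the circle, with $k\geq2$. So an iterate of $K$ covers such a boundary, a contradiction.

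It remains to prove (a) when the Fatou set is not empty. Then $\J_f$ has empty interior. By Proposition \ref{structure}, the Fatou components are Jordan domains with disjoint closures. Let $\Omega$ be a component that first lands on a periodic component at time $n$. The components $\Omega,\dots,f^{n-1}(\Omega)$ are distinct, so $f^n$ is a covering of degree at most $d^{2d-2}$ on $\partial\Omega$. Take $\delta$ from Lemma \ref{shrink}, and cut each periodic boundary into at most $m$ arcs of diameter at most $\delta$. Then $\diam\partial\Omega\le md^{2d-2}\varepsilon_n$. For each $n$ there are only finitely many such $\Omega$. Hence the diameters of the Fatou components tend to $0$, and $\J_f$ is a carpet by Whyburn's theorem.
\end{proof}

\section{Rigidity}\label{sec-rigid}

Let $f$ satisfy (a), (b), (c), and let $g$ be a rational map Thurston equivalent to $f$. Both are equivalent to the same expanding map $F$, so $g$ satisfies (a), (b), (c) as well. Let $H_t$ and $h'_t$ be families as in Lemma \ref{lift} for the pairs $(f,g)$ and $(g,F)$. Then $h_t=h'_t\circ H_t$ is such a family for $(f,F)$. We denote the limits of $h_t$ and $h'_t$ by $h$ and $h'$.

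\subsection{A topological conjugacy}

\begin{lemma}\label{conj}
There is an orientation-preserving homeomorphism $H$ of $\Ch$ with $H\circ f=g\circ H$ that is conformal on the Fatou set of $f$.
\end{lemma}

\begin{proof}
By Proposition \ref{structure}, the non-trivial fibers of $h$ and of $h'$ lie over the same points. If there are none, take $H=(h')^{-1}\circ h$. Assume now that the Fatou set is not empty.

The tracks $t\mapsto H_t(z)$, for $z\in\J_f$ and $0\le t\le1$, avoid the superattracting cycles of $g$. Choose a Julia neighborhood $X$ of $g$ that contains all of them, and take $\delta$, $\varepsilon_n$ from Lemma \ref{shrink} for $g$. Say that a path has \emph{level} $n$ if its $g^n$-image lies in $X$ and has diameter at most $\delta$. By that lemma, for each $k$ there is $L(k)\geq1$ such that a concatenation of at most $k$ paths of levels at least $n+L(k)$ has level $n$.

For some fixed $m$, the track of any $z\in\J_f$ over $[n,n+1]$ consists of $m$ paths of level $n$. Put $N=L(2)$ and $L=L(mN)$. For large $j$, the track over $[jN,(j+1)N]$ has level $jN-L$. By downward induction on $j$, the track over $[jN,j'N]$ has level $(j-1)N-L$ for every $j'>j$. So its diameter tends to $0$ uniformly as $j\to\infty$. Hence $H_t$ converges uniformly on $\J_f$ to a map $H$. It takes values in $\bigcap_ng^{-n}(X)=\J_g$, and it satisfies $H\circ f=g\circ H$ and $h'\circ H=h$.

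Let $\ol\Omega$ and $\ol{\Omega'}$ be non-trivial fibers of $h$ and $h'$ over the same point. Then $H(\partial\Omega)\subset\partial\Omega'$. By Lemma \ref{lift}, the iterates of $f$ and $g$ have the same local degrees at the two centers. We use the coordinates of Lemma \ref{centers}, extended to the boundaries.

Suppose that $\Omega$ is periodic. Then $H|_{\partial\Omega}$ is a circle map commuting with $w\mapsto w^k$ for some $k\ge2$. It is homotopic to $H_0|_{\partial\Omega}$ in $\Ch\sm\post(g)$. The latter is a positively oriented Jordan curve separating the center of $\Omega'$ from the rest of $\post(g)$, which is not empty. So $H|_{\partial\Omega}$ has degree one. A lift to $\mathbb R$ has the form $x+u(x)$, with $u$ periodic and $u(kx)-ku(x)$ constant. Comparing oscillations shows that $u$ is constant, so $H|_{\partial\Omega}$ is a rotation. The same then holds for every preperiodic $\Omega$, by taking roots.

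Extend $H$ to each $\Omega$ by the same rotation. The result is a bijection that conjugates $f$ to $g$ and is conformal on the Fatou set. It is continuous, because the diameters of the Fatou components of both maps tend to $0$.
\end{proof}

\subsection{Conformality of the conjugacy}
The covering estimates below follow the method of Heinonen and Koskela \cite{HK}.

\begin{proof}[Proof of Theorem \ref{rigid}]
We show that $H$ is a M\"obius map. Normalize so that $f(\infty)=\infty=H(\infty)$, and use the Euclidean metric. By Lemma \ref{nice} there are countably many nice pairs $(V,V^+)$ whose domains $V$ cover $S^2\sm\Sigma$. Since $h(\infty)\in\Sigma$, all pullbacks of the sets $\wt{V^+}$ lie in $\C$. Let $Z_V$ be the Borel set of points whose orbits visit $\wt V$ infinitely often with unbounded gaps, and let $Z=\bigcup_VZ_V$.

\medskip
\emph{Step 1: the complement of $Z$.} By Lemma \ref{periodic}(2), every point outside $Z$ lands in a periodic fiber or in one of the sets $K_{V,t}$. Apart from countably many single points, each of these countably many compact sets $K$ has the following property: $H$ coincides on $K$ with a quasiconformal map $\Phi$, defined near $K$, such that $\bar\partial\Phi=0$ a.e.\ on $K$. For $K_{V,t}$ this follows from Lemmas \ref{short} and \ref{cantor}. For the closure of a periodic Fatou component it holds because a conformal map between quasidisks has a quasiconformal extension.

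Now pull back $\Phi$ locally by $f^n$ and $g^n$, away from the critical points. We find that $\C\sm Z$ is the union of a countable set and of disjoint Borel sets $E_j$, $j\geq1$, where $H=\Phi_j$ on $E_j$, the map $\Phi_j$ is quasiconformal near $E_j$, and $\bar\partial\Phi_j=0$ a.e.\ on $E_j$.

Put $\tau=|\partial\Phi_j|$ on $E_j$, and $\tau=0$ elsewhere. For a bounded Borel set $B$ we have $\int_B\tau^2=\sum_j\area H(B\cap E_j)\le\area H(B)$. Hence $\tau\in L^2_{\rm loc}$. All the $\Phi_j$ are locally absolutely continuous on almost every horizontal line. For each segment $I$ of such a line,
\begin{equation}\label{offZ}
\mathcal H^1\big(H(I\sm Z)\big)\le\int_I\tau,
\end{equation}
where $\mathcal H^1$ is the one-dimensional Hausdorff measure.

\medskip
\emph{Step 2: good sets.} Call a pullback $A$ of $\wt V$ of depth $n$ \emph{$V$-good} if $f^n$ has degree at most $D_V$ on the pullback of $\wt{V^+}$ of depth $n$ around it. Lemma \ref{distortion}, applied to $f$ and to $g$, gives $M_V$ such that
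\begin{equation}\label{good}
(\diam A)^2\le M_V\area A,\qquad(\diam H(A))^2\le M_V\area H(A).
\end{equation}
By Lemma \ref{long} and Theorem \ref{fibers}, each point of $Z_V$ lies in arbitrarily small $V$-good sets. Any cover by $V$-good sets has a disjoint subcover: for each point, take the member of least depth containing it.

Fix one of the pairs, $(V_0,V_0^+)$, and put $Z_0=Z_{V_0}$. We claim that $Z\sm Z_0$ has zero area. A point with dense orbit in $\Ch$ belongs to $Z_0$, because by (N1) its orbit has long gaps whenever it passes close to $\partial\wt{V_0}$. Every other point lies in the closed set $Y_B$ of points whose orbits avoid $B$, for some disk $B$ from a fixed countable basis. Since $\wt V$ meets $\J_f$, the open set $O=\wt V\sm Y_B$ is not empty, and its preimages avoid $Y_B$. By Lemma \ref{distortion}, $\area(A\sm Y_B)\ge c(\diam A)^2$ for all $V$-good $A$, with $c>0$. So no point of $Z_V\cap Y_B$ is a Lebesgue density point of $Y_B$. The claim follows.

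Next, enclose a bounded part of $Z_V\sm Z_0$ in an open set $O'$ of small area, inside a fixed bounded set. Cover this part by disjoint $V$-good sets $A_i\subset O'$. Writing $\ell_s$ for the line $\operatorname{Im}z=s$, we get from \eqref{good}
\[
\int\sum_{A_i\cap\ell_s\ne\emptyset}\diam H(A_i)\,ds\le\sum_i\diam A_i\,\diam H(A_i)\le M_V\big(\area O'\cdot\area H(O')\big)^{1/2}.
\]
The right side can be made arbitrarily small. Hence, for almost every $s$,
\begin{equation}\label{nullZ}
\mathcal H^1\big(H(\ell_s\cap(Z\sm Z_0))\big)=0.
\end{equation}

\medskip
\emph{Step 3: $H$ belongs to $W^{1,2}_{\rm loc}(\C)$.} Fix a square $Q$ and $s\in(0,1)$. Cover $Z_0\cap Q$ by disjoint $V_0$-good sets $A_i$ that meet $Q$ and have diameter less than $s$. Let $B_i$ be a disk of radius $2\diam A_i$ centered in $A_i$, and put
\[
a_i=\frac{\diam H(A_i)}{\diam A_i},\qquad\tau_s=\sum_ia_i\mathbf 1_{B_i}.
\]
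By \eqref{good}, $A_i$ fills a definite part of $B_i$. So for $\varphi\ge0$, the integral $\int_{B_i}\varphi$ is at most a constant times the integral over $A_i$ of the maximal function of $\varphi$. By duality and the maximal theorem,
\[
\|\tau_s\|_2^2\le c_1\sum_ia_i^2\area A_i\le c_2\sum_i\area H(A_i)\le c_3,
\]
with constants independent of $s$.

Let $I=[z,z+s]\subset Q$ lie on a line for which \eqref{offZ} and \eqref{nullZ} hold. If $A_i$ meets $I$, then $I\cap B_i$ has length at least $\diam A_i$. Since $H(I)$ is connected,
\[
|H(z+s)-H(z)|\le\int_I\tau+\sum_{A_i\cap I\ne\emptyset}\diam H(A_i)\le\int_I(\tau+\tau_s).
\]
So the horizontal difference quotients of $H$ are locally bounded in $L^2$. The same argument applies to vertical ones, and $H\in W^{1,2}_{\rm loc}(\C)$.

\medskip
\emph{Step 4: conclusion.} Sobolev maps that agree on a set have the same derivative almost everywhere on it. So $\bar\partial H=0$ a.e.\ outside $Z_0$.

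By the Gehring--Lehto theorem \cite{LV}, $H$ is differentiable almost everywhere. Let $z\in Z_0$ be a point of differentiability, and let $A\ni z$ be a $V_0$-good set of small diameter $r$. Write $M=M_{V_0}$. By \eqref{good}, $A$ has width at least $r/M$ in every direction. Therefore
\[
\diam H(A)\ge\big(\|DH(z)\|/M-o(1)\big)r,\qquad\area H(A)\le\big(\det DH(z)+o(1)\big)\pi r^2.
\]
The second inequality of \eqref{good} now gives $\|DH(z)\|^2\le\pi M^3\det DH(z)$. Thus $H$ is quasiconformal.

The Beltrami coefficient of $H$ is $f$-invariant and vanishes a.e.\ outside $Z_0$. By Lemma \ref{long}, $Z_0$ lies in the branched conical set of $f$. This is the set of points of $\J_f$ at which infinitely many iterates reach a disk of fixed radius with bounded degree. By \cite[Theorem 1.1]{MR}, this set supports no invariant line field unless $f$ is a flexible Latt\`es map. So the Beltrami coefficient vanishes, and $H$ is a M\"obius map.
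\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cantor}]
Write $R:U_0\to V_0$, $R':U_0'\to V_0'$ and $K=K(R)$. Only finitely many points of the critical orbits of $R$ lie outside $U_0$. Choose a smooth Jordan domain $V\Subset V_0$ that contains them and $\ol{U_0}$. Put $U=R^{-1}(V)$ and $Y=\ol V\sm U$.

We first make $H$ smooth on $Y$. Deform $H$ by an isotopy, supported in a thin annulus around $\partial V$, until it is a diffeomorphism near $\partial V$. At the same time perform the lifted isotopy in the thin annuli around $\partial U$. Then deform the resulting map on $Y$, relative to $\partial Y$ and to the critical orbits, until it is a diffeomorphism there. We obtain an isotopy $H^s$, $0\le s\le1$, with $H^0=H$. It is stationary on the critical orbits and satisfies $R'\circ H^s=H^s\circ R$ on $\partial U$.

Lift $H^s|_Y$ to each set $R^{-n}(Y)$, starting from $H$. At $s=1$ the lifts fit together to a conjugacy $H'$ on $\ol V\sm K$. For $z\in R^{-n}(Y)$, the points $H'(z)$ and $H(z)$ lie in the same component of $(R')^{-n}(V_0')$. These components shrink uniformly, because $K(R')$ is totally disconnected. So $H'$ extends by $H$ on $K$ to a topological conjugacy between $R:U\to V$ and a restriction of $R'$ with smooth domains. By Theorem \ref{box}(2), there is a quasiconformal conjugacy $\Phi$ with $\Phi=H'$ on $V\sm U$.

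The map $\sigma=\Phi^{-1}\circ H'$ commutes with $R$ and is the identity on $V\sm U$. Suppose that it is the identity outside $R^{-n}(V)$, where $n\geq1$, and let $W$ be a component of $R^{-n}(V)$. On the connected set $W\sm R^{-n}(\ol U)$ we have $R^n\circ\sigma=R^n$, so $\sigma$ is holomorphic there. It fixes $\partial W$ pointwise, so it is the identity there. By induction $\sigma$ is the identity on $V\sm K$, and by density on $V$. Thus $\Phi=H$ on $K$. Finally, the Beltrami coefficient of $\Phi$ is $R$-invariant, so it vanishes a.e.\ on $K$ by Theorem \ref{box}(3).
\end{proof}

\end{document}
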